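# Reverse-time migration with source caustics: a first-arrival parametrix and its obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reverse-time migration (RTM) inversion theorem of Op 't Root, Stolk and de Hoop assumes that the source wave has no multipathing. We construct a microlocal left inverse of the single-source Born operator that allows multipathing, simultaneous first arrivals, and caustics of any type in the later arrivals. It is a finite combination of RTM and modelling steps. Apart from conditions on the orientation and visibility of reflectors, we exclude only a set of Hausdorff dimension at most $n-2$. This exclusion cannot be dropped: at a cusp we construct a geometrically visible singularity whose data are smooth.

## 1. Previous results and what is new

Without caustics, high-frequency linearized inversion goes back to Beylkin [2]. Rakesh [3] and Nolan and Symes [4] showed that the Born operator $F$ remains a Fourier integral operator (FIO) when there are caustics, away from direct and grazing rays. Its normal operator is pseudodifferential under the traveltime injectivity (Bolker) condition [4]. For one source, that condition excludes source caustics.

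Op 't Root, Stolk and de Hoop [1, Theorems 4 and 5] proved that an explicit RTM formula is a partial inverse of $F$, assuming that **the source wave has no multipathing**. Busch [9] recently proved injectivity for analytic backgrounds. He assumes that the metric is simple, which also excludes multipathing.

For one source with caustics, the best results I know describe the artifacts. Nolan [5] and Felea [6] treated folds, and Felea and Greenleaf [7] treated cusps. In both cases $F^*F$ has a non-pseudodifferential part of the same order as its pseudodifferential part, called a "strong, nonremovable artifact" in [7]. For a related operator with folds, Felea [8] displaced the artifact by an iteration, away from the fold points.

This paper proves three results.

1. The artifacts can be removed to all orders, with no assumption on the number or the caustics of the later arrivals (Theorem 1). The partial inversion of [1] is a special case.
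2. The remaining exceptional set is a real obstruction (Theorem 3).
3. That set cannot make a jump across a smooth interface invisible (Theorem 4).

As in [1], the problem is linearized and reconstruction is modulo smooth functions. When there is multipathing we also need a geometric condition on the possible singularities, (H4) below. A bound on the dip of the reflectors is a typical way to meet it.

Several ideas have precedents. That first-arrival migration misplaces later arrivals is known in geophysics [10]. Layer stripping in depth is used in [9]. Chains and cancellation of singularities are studied for other transforms in [11, 12].

## 2. Statement of results

Let $n\ge2$, and let $c\in C^\infty(\mathbb R^n)$ be bounded above and below by positive constants. The coordinate $x_n$ is depth, and $\mathbb R^n_+=\{x_n>0\}$. Let $E$ be the forward solution operator of $P=c^{-2}\partial_t^2-\Delta$, and let $g=E(\delta(x)\delta(t))$ be the source wave. For an open set $M\subset\{x_n=0,\ t>0\}$, define
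$$Fr=E\big(2c^{-2}r\,\partial_t^2g\big)\big|_M,\qquad r\in\mathcal E'(\mathbb R^n_+).$$

Rays are unit-speed geodesics of $c^{-2}dx^2$, and their directions are written as Euclidean unit vectors. As in [1], we assume throughout that a ray which passes into $x_n<0$ never returns to $x_n\ge0$.

**Arrivals.** An *arrival* at $x$ is a pair $(t,\nu)$ such that a ray leaving the origin at time $0$ reaches $x$ at time $t$ with direction $\nu$. It is *regular* if $x$ is not conjugate to the origin along that ray. It is a *first arrival* if $t=T(x)$, the Riemannian distance from the origin to $x$. For $t>0$, $g$ is a classical Lagrangian distribution with nonvanishing principal symbol on
$$\Lambda=\{(x,t;\omega\nu/c(x),-\omega):\ (t,\nu)\text{ an arrival at }x,\ \omega\neq0\}.$$

Let $Z$ be the set of points that have a non-regular **first** arrival. These are the conjugate cut points of the source. The set $Z$ is closed and has Hausdorff dimension at most $n-2$ [13]. In contrast, the caustic and the cut locus typically contain hypersurfaces.

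**Events.** An *event* is a tuple $e=(x,\zeta,t,\nu)$, where $(t,\nu)$ is an arrival at $x\in\mathbb R^n_+$ and $\zeta\cdot\nu\ne0$. Its *mirror* is $m(e)=(x,\zeta)$. Its frequency $\omega$ and reflected direction $\theta$ are defined by
$$\omega=-\frac{c(x)|\zeta|^2}{2\,\zeta\cdot\nu},\qquad \zeta=\frac{\omega}{c(x)}(\theta-\nu).\tag{1}$$
Thus $|\theta|=1$ and $\zeta\cdot\theta=-\zeta\cdot\nu$. Its *incident covector* is $(x,t;\omega\nu/c,-\omega)$. Let $\beta_e$ be the null bicharacteristic through $(x,t;\omega\theta/c,-\omega)$.

The event is *recorded* if the reflected ray later crosses $x_n=0$ transversally at a point of $M$. This crossing is unique and upward. We write $\rho(e)\in T^*M$ for the tangential part of the covector of $\beta_e$ there.

A recorded event $\tilde e=(\tilde x,\tilde\zeta,\tilde t,\tilde\nu)$ *masks* $e$ if $\tilde e\ne e$ and $\rho(\tilde e)=\rho(e)$. Masks are the cause of artifacts.

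**Hypotheses.** Let $W\subset\Gamma$ be closed conic subsets of $T^*\mathbb R^n_+\setminus0$ with compact base. The set $\Gamma$ is known to contain $\operatorname{WF}(r)$, and $W$ is where we want to recover $r$. We require the following for each $(x,\zeta)\in W$.

- **(H1)** $x\notin Z$.
- **(H2)** The numbers $\zeta\cdot\nu$, over all first arrivals at $x$, are all positive or all negative.
- **(H3)** Every first-arrival event $e=(x,\zeta,t,\nu)$ is recorded.
- **(H4)** If $\tilde e$ masks such an $e$ and $m(\tilde e)\in\Gamma$, then $m(\tilde e)\in W$. If in addition $\tilde t>t$, then $\tilde x_n<x_n$.

By Lemma 7 below, (H4) is automatic if $W$ is the part of $\Gamma$ down to a given depth and the reflected rays in (H3) rise strictly until they reach $M$.

Pseudodifferential operators (ΨDOs) on $\mathbb R^n_+$ are taken to have compactly supported kernels.

**Theorem 1.** *Assume (H1)–(H4). There are an operator $G:\mathcal D'(M)\to\mathcal E'(\mathbb R^n_+)$ and a ΨDO $A$, microlocally equal to the identity near $W$, such that*
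$$GFr-Ar\in C^\infty\qquad\text{whenever }\operatorname{WF}(r)\subset\Gamma .$$
*The operator $G$ is a finite sum of products*
$$A_1G_1\,F\,A_2G_2\,F\cdots F\,A_kG_k,\tag{2}$$
*where the $A_j$ are ΨDOs and the $G_j$ are the one-branch RTM operators (5).*

*If $W=\Gamma$, then $GFr-r\in C^\infty$. If moreover each base point of $\Gamma$ has only one first arrival, one can take a finite Neumann series*
$$G=\sum_{k<k_0}(Q-G_{\rm first}F)^k\,G_{\rm first}.\tag{3}$$
*Here $G_{\rm first}$ is first-arrival RTM and $Q$ is a ΨDO equal to the identity near $\Gamma$.*

**Corollary 2.** *Let $D\subset\mathbb R^n_+$ be compact.*

*(a) (The setting of [1].) Suppose that each point of $D$ has exactly one arrival, and that it is regular. Let $W$ be any closed conic set of mirrors of recorded events over $D$. Then the first conclusion of Theorem 1 holds for every $r$ supported in $D$.*

*(b) (Arbitrary caustics.) Suppose that $D\cap Z=\emptyset$, and let $\alpha,\beta\geq0$ satisfy $\alpha+2\beta<\pi/2$. Assume that:*

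- *first arrivals on $D$ make an angle at most $\alpha$ with the downward vertical;*
- *every ray leaving $x\in D$ at time $T(x)$, within angle $\alpha+2\beta$ of the upward vertical, rises strictly until it crosses $M$ transversally.*

*Then $F$ has a left inverse modulo $C^\infty$ on all $r$ whose wave front set lies over $D$ and within angle $\beta$ of the vertical axis.*

In (b), the singularities of $r$ may lie on caustics and on the cut locus.

**Theorem 3.** *Let $n=2$ and $M=\{x_2=0,\ t>0\}$. There are a speed $c$, equal to $1$ outside a compact subset of $\mathbb R^2_+$, and a real compactly supported $r\in L^2\setminus H^1$, such that*
$$\operatorname{WF}(r)=\{(x_0,\lambda\zeta_0):\lambda\neq0\},\qquad Fr\in C^\infty(M).$$
*The point $x_0$ has exactly one arrival, and $W=\Gamma=\operatorname{WF}(r)$ satisfies (H2)–(H4). Hence Theorem 1 is false without (H1).*

**Theorem 4.** *Let $S\subset\mathbb R^n_+$ be a smooth properly embedded hypersurface. Let $r$ be a compactly supported function that is smooth off $S$ and smooth up to $S$ from each side. Suppose that $W=\Gamma=\operatorname{WF}(r)$ satisfies (H2)–(H4). If $Fr$ is smooth, then $r$ is smooth, even if $S$ meets $Z$.*

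## 3. Inversion along one branch

We use the standard wave front calculus, propagation of singularities, and transversal composition of FIOs [14].

A covector $(y,t;\eta,-\omega)\in T^*M$ with $c|\eta|<|\omega|$ has two characteristic lifts, one upgoing and one downgoing. Let $\mathcal H$ be the open set of such covectors whose upgoing lift is not in $\Lambda$.

**Lemma 5.**

*(a) If $\rho\in\operatorname{WF}(Fr)\cap\mathcal H$, then $\rho=\rho(e)$ for an event with $m(e)\in\operatorname{WF}(r)$. The same holds if $g$ is replaced by a microlocal piece $g'$ of $g$, and then the incident covector of $e$ lies in $\operatorname{WF}(g')$.*

*(b) Suppose that $\rho(e_k)\to\rho\in\mathcal H$ and that the points $x_k$ stay in a compact subset of $\mathbb R^n_+$. Then a subsequence of $e_k$ converges to a recorded event $e$ with $\rho(e)=\rho$.*

*Proof.* (a) Covectors of $r$ have zero time frequency, and those of $\Lambda$ do not. So $f=2c^{-2}r\partial_t^2g$ is defined. Each element of $\operatorname{WF}(f)$ either lies in $\Lambda$, or has zero time frequency, or has the form
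$$(x,t;\zeta+\omega\nu/c,-\omega),$$
where $(x,\zeta)\in\operatorname{WF}(r)$ and $(x,t;\omega\nu/c,-\omega)\in\operatorname{WF}(g)$. Covectors of the second kind are not characteristic. One of the third kind is characteristic exactly when $\omega$ is given by (1).

Near $x_n=0$, the field $Ef$ solves the homogeneous equation. So its trace is defined, and one lift of $\rho$ belongs to $\operatorname{WF}(Ef)$. The past of that bicharacteristic must meet $\operatorname{WF}(f)$. The past of the downgoing lift misses $\mathbb R^n_+$, by the no-return assumption. The past of the upgoing lift misses $\Lambda$, because $\rho\in\mathcal H$. It therefore contains a covector of the third kind. The proof for $g'$ is the same.

(b) The frequencies converge to some $\omega\ne0$, and the times $t_k$ are bounded. Pass to a subsequence along which $(x_k,t_k,\nu_k,\theta_k)\to(x,t,\nu,\theta)$. Then $(t,\nu)$ is an arrival at $x$, and the bicharacteristic through $(x,t;\omega\theta/c,-\omega)$ reaches the upgoing lift of $\rho$. That lift is not in $\Lambda$, so $\theta\ne\nu$. Hence $\zeta=\omega(\theta-\nu)/c$ defines the limiting event. ∎

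**Lemma 6.** *Let $e_0$ be a recorded event with regular arrival and $\rho(e_0)\in\mathcal H$. There are an open conic neighbourhood $\mathcal U$ of $e_0$ in the set of events, and an FIO $G_0$ with compactly supported kernel, microlocalized to $\mathcal H$, with the following properties.*

*The map $m$ is a homeomorphism of $\mathcal U$ onto an open set, and $\rho$ is injective on $\mathcal U$. If $e\in\mathcal U$ and $m(e)\in\operatorname{WF}(G_0Fr-r)$, then $e$ has a mask $\tilde e\notin\mathcal U$ with $m(\tilde e)\in\operatorname{WF}(r)$.*

*Proof.* Near the incident covector of $e_0$, the manifold $\Lambda$ is the conormal bundle of a small hypersurface $\Sigma=\{t=T_0(x)\}$, with $\nabla T_0=\nu/c$. Write $g=g_0+g_1$, where $g_0$ is a microlocalization of $g$ near that covector and $g_1$ is microlocally smooth at it. Split $F=F_0+F_1$ accordingly. With $\delta_\Sigma=\delta(t-T_0(x))$ we have
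$$2c^{-2}r\,\partial_t^2g_0=b(x,i\partial_t)(r\delta_\Sigma),$$
where the symbol $b(x,\omega)$ is elliptic at $e_0$.

*The FIO structure.* If rays meet a hypersurface in spacetime transversally, then restriction to that hypersurface composes transversally with the half-wave propagator. The map from Cauchy data to the trace is therefore microlocally an elliptic FIO associated with a canonical transformation. This transformation sends a bicharacteristic to the pullback of its covector. By Duhamel's formula, the adjoint map gives, up to an elliptic ΨDO, the wave radiated by a source on the hypersurface.

This applies to $M$. It also applies to $\Sigma$, because at the reflection point
$$\tfrac{d}{dt}\big(t-T_0(x(t))\big)=1-\nu\cdot\theta>0.$$
In the coordinate $x$ on $\Sigma$, the pullback of $(\omega\theta/c,-\omega)$ is $\zeta$.

Hence $Jf=E(f\delta_\Sigma)|_M$ is microlocally an elliptic FIO associated with the canonical transformation $\kappa:m(e)\mapsto\rho(e)$, for $e$ near $e_0$. The operator $b(x,i\partial_t)$ is pseudodifferential where $\omega\neq0$. So $F_0=JB$ microlocally, where $B$ is an elliptic ΨDO with principal symbol $b(x,\omega)$ and $\omega$ is given by (1).

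*The inverse.* Let $d$ have wave front set near $\rho(e_0)$. Let $w=\mathcal Rd$ be its reverse-time continuation. That is, $Pw=0$, the set $\operatorname{WF}(w)$ lies near $\beta_{e_0}$, and $w|_M=d$ microlocally near $\rho(e_0)$. Put
$$Kw(x)=w(x,T_0(x)),\qquad L=2\nabla T_0\cdot\nabla+\Delta T_0,$$
with $Kw$ cut off to a neighbourhood of $x_0$. Let $H$ be the Heaviside function. The eikonal equation cancels the $\delta'$ terms in the product rule, so near $(x_0,t_0)$,
$$P\big(H(t-T_0)w\big)=(LKw)\,\delta_\Sigma.\tag{4}$$

Use cutoffs to extend $H(t-T_0)$ to a function $\tilde H$ that is singular only conormally to $\Sigma$ and vanishes for $t\le0$. Arrange that it equals $0$ near the ray of $\beta_{e_0}$ before time $t_0$, and $1$ near that ray afterwards. On the bounded time interval that matters, $P(\tilde Hw)-(LKw)\delta_\Sigma$ then has wave front set in $\Lambda$. Such a source contributes nothing in $\mathcal H$.

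Applying $E$ and restricting to $M$ gives $JLK\mathcal R=I$ near $\rho(e_0)$. Therefore, with microlocal cutoffs understood,
$$G_0=B^{-1}LK\mathcal R\tag{5}$$
is a two-sided microlocal inverse of $F_0$ near $e_0$, associated with $\kappa^{-1}$.

*The remainder.* Choose a ΨDO $Q_0$ equal to the identity near $m(e_0)$ and with small microsupport. Let $\mathcal U$ be so small that $Q_0=I$ near its mirrors and $g_1$ is smooth at its incident covectors. Microlocally on $m(\mathcal U)$,
$$G_0Fr-r=G_0\big(F_0(I-Q_0)r+F_1r\big).$$
If the left side is singular at $m(e)$, then one of the two terms in parentheses is singular at $\rho(e)$. Lemma 5(a) gives an event $\tilde e$ with $\rho(\tilde e)=\rho(e)$ and $m(\tilde e)\in\operatorname{WF}(r)$. Either its mirror lies in $\operatorname{WF}((I-Q_0)r)$, or its incident covector lies in $\operatorname{WF}(g_1)$. In both cases $\tilde e\notin\mathcal U$. ∎

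To leading order, $LK=2c^{-2}K(\partial_t+c\,\nu\cdot\nabla)$. So (5) is the excitation-time imaging operator of [1, Theorem 5], restricted to one branch and corrected to all orders.

## 4. Removing the artifacts

First arrivals have no masks in their past.

**Lemma 7.** *Let $e=(x,\zeta,t,\nu)$ be a recorded first-arrival event whose mirror satisfies (H2). Then $\rho(e)\in\mathcal H$. If $\tilde e$ masks $e$, then one of the following holds:*

*(i) $\tilde t>t$;*

*(ii) $(\tilde x,\tilde t)=(x,t)$, the direction $\tilde\nu\ne\nu$ belongs to another first arrival, and*
$$\tilde\zeta=\zeta+\frac{\omega}{c(x)}(\nu-\tilde\nu)\quad\text{is not parallel to }\zeta.\tag{6}$$

*Proof.* If $\rho(e)\notin\mathcal H$, then $(t,\theta)$ is also a first arrival at $x$. Since $\zeta\cdot\theta=-\zeta\cdot\nu$, this contradicts (H2).

A mask has the same bicharacteristic and frequency as $e$. Suppose that $\tilde t<t$. Follow the source ray of $\tilde e$ to $\tilde x$, and then the reflected ray to $x$. This path has length $t=T(x)$, so it is minimizing. But it has a corner at $\tilde x$, which is impossible.

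If $\tilde t=t$, then $\tilde x=x$ and $\tilde\theta=\theta$. Now (1) gives the formula in (6), and $\tilde\nu\ne\nu$ because $\tilde e\ne e$. If $\tilde\zeta$ were parallel to $\zeta$, so would be $\nu-\tilde\nu$. Since $|\nu|=|\tilde\nu|$, this would give $\zeta\cdot(\nu+\tilde\nu)=0$, contradicting (H2). ∎

Depth orders the masks of type (i). The next lemma uses convexity to handle those of type (ii).

**Lemma 8.** *Assume (H2)–(H4). Let $\mathcal N\subset\Gamma$ be closed and conic, with $\mathcal N\cap W\ne\emptyset$. Then there is a first-arrival event $e$ with $m(e)\in\mathcal N\cap W$, none of whose masks has its mirror in $\mathcal N$.*

*Proof.* Choose a point $x$ of least depth in the base of $\mathcal N\cap W$, and fix a first-arrival direction $\nu_1$ at $x$. Set
$$C=\{\eta:(x,\eta)\in\mathcal N\cap W,\ \eta\cdot\nu_1<0\}.$$
We may assume that $C\neq\emptyset$. Otherwise reverse the signs of all covectors and frequencies.

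By (H2), the unit vectors of $C$ form a compact set. Let $\zeta$ maximize $\eta\cdot\nu_1$ among them, and write $\zeta\cdot\nu_1=-\mu<0$. Put $\ell=\nu_1+\mu\zeta$. Then $\ell\cdot\zeta=0$, and
$$\ell\cdot\eta\le\mu(\zeta\cdot\eta-|\eta|)<0\qquad\text{for }\eta\in C\text{ not parallel to }\zeta.\tag{7}$$

The first-arrival directions at $x$ form a compact set. Choose one of them, $\nu$, that maximizes $\ell\cdot\nu$, and let $e=(x,\zeta,T(x),\nu)$. By (H2), its frequency $\omega$ is positive.

Suppose that $\tilde e$ masks $e$ and $m(\tilde e)\in\mathcal N$. By (H4), $m(\tilde e)\in\mathcal N\cap W$. Case (i) of Lemma 7 would give $\tilde x_n<x_n$, contrary to the choice of $x$. So case (ii) holds. Since $\omega>0$, we have $\tilde\zeta\cdot\tilde\nu<0$, and (H2) gives $\tilde\zeta\in C$. But (6) and the choice of $\nu$ give $\ell\cdot\tilde\zeta\ge0$. This contradicts (7). ∎

### Proof of Theorem 1

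Write $\equiv$ for equality modulo $C^\infty$. Let $\mathcal I$ be the set of ΨDOs $A$ for which some finite sum $G_A$ of products (2) satisfies
$$G_AFr\equiv Ar\qquad\text{whenever }\operatorname{WF}(r)\subset\Gamma.$$
This is a left ideal. It contains every $A$ whose microsupport misses $\Gamma$, with $G_A=0$.

Let $\mathcal N\subset\Gamma$ be the closed conic set at which no element of $\mathcal I$ is elliptic. By elliptic parametrices and a finite partition of unity, $\mathcal I$ contains every ΨDO whose microsupport misses $\mathcal N$. It therefore suffices to prove that $\mathcal N\cap W=\emptyset$.

Suppose otherwise, and take $e_0$ from Lemma 8. By (H1), (H3) and Lemma 7, Lemma 6 applies and gives $G_0$ and $\mathcal U$.

We claim that there are conic neighbourhoods $U\subset m(\mathcal U)$ of $m(e_0)$ and $V$ of $\mathcal N$ such that
$$\text{no }e\in\mathcal U\text{ with }m(e)\in U\text{ has a mask }\tilde e\notin\mathcal U\text{ with }m(\tilde e)\in V.\tag{8}$$
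If not, shrinking $U$ and $V$ and rescaling produces events $e_k\to e_0$ with masks $\tilde e_k\notin\mathcal U$ whose mirrors approach $\mathcal N$. By Lemma 5(b), a subsequence of the $\tilde e_k$ converges. Its limit lies outside $\mathcal U$, so it is a mask of $e_0$. Its mirror is in $\mathcal N$, contrary to the choice of $e_0$. This proves (8).

Choose a ΨDO $A'$ whose microsupport misses $\mathcal N$ and which equals the identity near $\Gamma\setminus V$. Then $A'\in\mathcal I$, and $\operatorname{WF}(r-A'r)\subset V$ whenever $\operatorname{WF}(r)\subset\Gamma$. Let $Q$ be elliptic at $m(e_0)$ and microsupported in $U$. Lemma 6 and (8) give
$$Q(G_0F-I)(r-A'r)\equiv0.$$
By Lemma 5(a), $G_0F$ preserves smoothness. We may therefore substitute $G_{A'}Fr$ for $A'r$, which yields
$$Qr\equiv Q\big[G_{A'}+G_0-G_0FG_{A'}\big]Fr.$$
Thus $Q\in\mathcal I$, contradicting $m(e_0)\in\mathcal N$. This proves the first assertion. If $W=\Gamma$, then $Ar\equiv r$, which gives the second.

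*The Neumann series.* Now let $W=\Gamma$, and let the first arrival be unique at each base point. Having a unique, regular first arrival is an open condition. So we can cover $\Gamma$ by finitely many sets $m(\mathcal U_j)$ from Lemma 6, with each $\mathcal U_j$ consisting of first-arrival events.

There are $\delta>0$ and a closed conic neighbourhood $\Gamma_1\subset\bigcup_j m(\mathcal U_j)$ of $\Gamma$, with compact base, with this property:

> If $\tilde e$ masks a first-arrival event $e$ and both mirrors lie in $\Gamma_1$, then $\tilde x_n\le x_n-\delta$.

Otherwise Lemma 5(b) gives limiting events $e,\tilde e$ with mirrors in $\Gamma$, with $\rho(e)=\rho(\tilde e)$, and with $\tilde x_n\ge x_n$. They are distinct, because $\rho$ is injective on each $\mathcal U_j$. Uniqueness of the first arrival excludes case (ii) of Lemma 7, and (H4) excludes case (i).

Choose ΨDOs $Q_j$ microsupported in $m(\mathcal U_j)\cap\Gamma_1$ such that $Q=\sum Q_j$ is the identity near $\Gamma$. Set
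$$G_{\rm first}=\sum_jQ_jG_j,\qquad N=G_{\rm first}F-Q=\sum_jQ_j(G_jF-I).$$
By Lemma 6, $N$ preserves the condition $\operatorname{WF}(r)\subset\Gamma_1$, and it increases the least depth of the singular support by at least $\delta$. Hence $N^{k_0}r\equiv0$ once $k_0\delta$ exceeds the vertical extent of $\Gamma_1$. Since $G_{\rm first}Fr\equiv(I+N)r$, formula (3) follows. ∎

### Proof of Corollary 2

(a) Let $\Gamma$ consist of all nonzero covectors over $D$. Hypotheses (H1)–(H3) are immediate. Every event over $D$ is a first-arrival event. Applying Lemma 7 in both directions shows that no two of them mask each other, so (H4) holds.

(b) Let $W=\Gamma$ be the stated cone. The bound $\alpha+\beta<\pi/2$ gives (H2). Reflection in a mirror of $\Gamma$ sends the downward vertical to within $2\beta$ of the upward vertical. It therefore sends a first-arrival direction to within $\alpha+2\beta$ of it. This gives (H3) and (H4). ∎

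### Proof of Theorem 4

Suppose that $r$ is not smooth, and let $x$ be a point of least depth in its singular support. That support is the closure of the relatively open subset of $S$ where $r$ or one of its derivatives jumps. Since $Z$ has dimension at most $n-2$, there are singular points $x_k\notin Z$ with $x_k\to x$.

Choose first-arrival events $e_k$ at $x_k$, with unit mirrors in $\operatorname{WF}(r)\subset N^*S$. Along a subsequence they converge to a first-arrival event $e$ at $x$. By Lemma 6, each $e_k$ has a mask $\tilde e_k$ with mirror in $\operatorname{WF}(r)$. Conormals to $S$ at one point are parallel, so Lemma 7 forces $\tilde t_k>t_k$.

By Lemma 5(b), we may assume that $\tilde e_k\to\tilde e$. By (H4) and the choice of $x$, we have $\tilde t=t$. The reflected ray of $e_k$ thus meets $S$ at two distinct times whose difference tends to zero. Hence the reflected direction $\theta$ of $e$ is tangent to $S$. This contradicts $\zeta\cdot\theta=-\zeta\cdot\nu\ne0$. ∎

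**Remark on (H4).** Suppose that two events $e,\tilde e$ at different points have regular arrivals and the same $\rho\in\mathcal H$. Suppose also that no other recorded event has either mirror. Take $d$ with $\operatorname{WF}(d)=\mathbb R_+\rho$, and let $G_e,G_{\tilde e}$ be the corresponding operators (5). Then $r=G_ed-G_{\tilde e}d$ is singular at both mirrors, while $Fr$ is smooth on $\mathcal H$. This is the cancellation mechanism of [11, 12], and it explains why Theorem 1 must impose a condition on the masks of $W$.

## 5. An invisible singularity at a cusp

We prove Theorem 3. Near a cusp, the source wave is modelled by the Pearcey integral. We place wave packets at one of its zeros.

### Step 1. A lens

Choose an even $\varphi\in C_c^\infty(-1,1)$ such that $\varphi''$ has a unique global minimum, at $0$, which is nondegenerate and less than $-1$. A cutoff of $e^{-ky^2}$ with $k$ large will do. Choose $\chi\in C_c^\infty(-1,0)$ with integral $1$. Put
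$$z=x_2-1/\varepsilon,\qquad c=\exp\big(-\varepsilon\varphi(x_1)\chi(z)\big).$$
A downgoing source ray $x_1=y(z)$ satisfies
$$y'=\varepsilon q,\qquad q'=(1+\varepsilon^2q^2)\big(\varphi'(y)\chi-\varepsilon q\varphi(y)\chi'\big),\qquad q(-1)=\frac{y(-1)}{1-\varepsilon}.$$
This system is smooth in $\varepsilon$ up to $0$, and rays with $|y(-1)|\ge1$ miss the lens. For small $\varepsilon$, the source rays in $z\ge0$ are therefore exactly the lines
$$x_1=y+\varepsilon z\,q_\varepsilon(y),\qquad y\in\mathbb R.$$
Here $q_\varepsilon$ is odd, equals $y$ for $|y|\ge2$, and converges in $C^\infty$ to $y+\varphi'(y)$.

Fix $\varepsilon$ so small that $q_\varepsilon'$ has a unique, negative, nondegenerate global minimum at $0$, and that $z_0=-1/(\varepsilon q_\varepsilon'(0))>1$. Then $j(y)=y+\varepsilon z_0q_\varepsilon(y)$ is strictly increasing, and $j(y)=j_3y^3+O(y^5)$ with $j_3>0$.

Thus the point $x_0$ given by $x_1=0$, $z=z_0$ has exactly one arrival $(t_0,\nu_0)$, where $\nu_0=(0,1)$. This arrival is not regular. Arrivals at nearby points are close to it.

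Let $\theta_0=(1,-1)/\sqrt2$ and $\zeta_0=\theta_0-\nu_0$. The ray from $x_0$ in direction $\theta_0$ misses the lens and rises to the surface. So $W=\Gamma=\{(x_0,\lambda\zeta_0):\lambda\ne0\}$ satisfies (H2)–(H4).

### Step 2. The source wave near the cusp

Move the origin to $x_0$. Parametrize nearby source rays by their direction $\nu(\vartheta)=(\sin\vartheta,\cos\vartheta)$, so that $\vartheta=-y/z_0+O(y^3)$. The quantity $\psi(\vartheta)=t-x\cdot\nu(\vartheta)$ is constant on each ray. Since $dt=\nu\cdot dx$ on $\Lambda$,
$$\psi'(\vartheta)=-x\cdot\nu'(\vartheta)=-j(y)\cos\vartheta.$$
Hence $\psi(\vartheta)=t_0+\vartheta^4\sigma(\vartheta)$, with $\sigma$ smooth and $\sigma(0)>0$.

The nondegenerate phase $\omega(x\cdot\nu(\vartheta)+\psi(\vartheta)-t)$ parametrizes $\Lambda$ locally. Let $\chi_0(t)$ be a cutoff with small support, equal to $1$ near $t_0$. For small $x$ and $\omega\ge1$,
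$$\hat g(x,\omega):=\int e^{i\omega t}\chi_0g\,dt=\int e^{i\omega(x\cdot\nu(\vartheta)+\psi(\vartheta))}a(x,\vartheta,\omega)\,d\vartheta.\tag{9}$$
Here $a$ is a classical symbol of order $0$, supported where $|\vartheta|$ is small, and its leading term satisfies $a_0(0,0)\ne0$. We extend $a$ to all $x$ by a cutoff.

We claim that
$$\hat g(x,\omega)=\omega^{-1/4}e^{i\omega(t_0+x_2)}\,\Pi\big(\omega^{3/4}x_1,\ \omega^{1/2}x_2,\ \omega^{-1/4}\big),\tag{10}$$
where $\Pi(Y,\tau)$ is smooth on $\mathbb R^2\times[0,1]$ and
$$\Pi(Y,0)=a_0(0,0)\int e^{i(\sigma(0)s^4-Y_2s^2/2+Y_1s)}\,ds.$$

To see this, substitute $\omega=\tau^{-4}$, $x=(\tau^3Y_1,\tau^2Y_2)$ and $\vartheta=\tau s$ in (9). The remaining phase is
$$s^4\sigma(\tau s)+Y_1s\,\frac{\sin\tau s}{\tau s}-Y_2s^2\,\frac{1-\cos\tau s}{(\tau s)^2}.$$
For bounded $Y$ and large $|s|$, its $s$-derivative is comparable to $s^3$ on the support of the amplitude. The amplitude is a smooth function of $(Y,\tau,\tau s)$ up to $\tau=0$. Derivatives in $(Y,\tau)$ produce symbols of finite order in $s$, uniformly in $\tau$. Each integration by parts in $s$ gains four powers of $|s|$. Dominated convergence proves the claim.

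### Step 3. A nondegenerate zero

Rescale $s,Y_1,Y_2$ by positive constants so that $\sigma(0)=1/4$. For $Y_2>0$, put $\mu=Y_2^2$ and $\eta=Y_1Y_2^{1/2}$. Then $\Pi(Y,0)$ is a nonzero multiple of
$$\int e^{i\mu(s^4/4-s^2/2)}e^{i\eta s}\,ds.$$
By stationary phase at $s=0,\pm1$, this equals a nonvanishing smooth factor times
$$1+\sqrt2\,i\,e^{-i\mu/4}\cos\eta+O(\mu^{-1}).$$
For bounded $\eta$, the error estimate also holds for first derivatives in $(\eta,\mu)$.

The main term is periodic in $\mu$. It vanishes at $(\eta,\mu)=(\pi/4,\,8\pi k-2\pi)$, where its partial derivatives are $1$ and $i/4$. These are independent over $\mathbb R$. Taking $k$ large, the inverse function theorem gives a zero $X^0$ of $\Pi(\cdot,0)$ with $X^0_2>0$ and
$$\mathcal J=\det\frac{\partial(\operatorname{Re}\Pi,\operatorname{Im}\Pi)}{\partial(Y_1,Y_2)}(X^0,0)\ne0.$$
These properties persist when the rescaling is undone. Since $\Pi(Y,0)$ is even in $Y_1$, reflecting the zero reverses the sign of $\mathcal J$. We choose $X^0$ so that $\mathcal J>0$.

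### Step 4. A quasimode

We use Hörmander's bracket theorem in its semiclassical form [15].

> Let $A_h$ be a semiclassical ΨDO whose symbol is bounded with all derivatives and has an expansion in powers of $h$, with leading term $p_0$. Suppose that $p_0=0$ and $\{\operatorname{Re}p_0,\operatorname{Im}p_0\}<0$ at $(X^0,\Xi^0)$. Then there are $f_h$ with $\|f_h\|_{L^2}=1$ and $\|A_hf_h\|_{L^2}=O(h^\infty)$. Moreover, $f_h=\chi_1(X)\chi_2(hD)f_h+O_{L^2}(h^\infty)$ for any cutoffs $\chi_1,\chi_2$ equal to $1$ near $X^0,\Xi^0$ respectively.

The convention is $\{u,v\}=\partial_\Xi u\cdot\partial_Xv-\partial_Xu\cdot\partial_\Xi v$.

Let $\Omega(\zeta)=-|\zeta|^2/(2\zeta_2)$. Then $\Omega(\xi-|\xi|\nu_0)=|\xi|$ for $\xi_2<0$. Also $\Omega(\zeta_0)=1$ and $\partial_1\Omega(\zeta_0)>0$. Near $(X,\Xi)=(X^0,0)$, define
$$w=\Omega\big(\zeta_0+(\Xi_1,h\Xi_2)\big),\qquad p(X,\Xi;h)=\Pi\big(w^{3/4}X_1,\ w^{1/2}X_2,\ hw^{-1/4}\big).$$
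Cut $p$ off, leaving it unchanged where $|X-X^0|\le\delta$ and $|\Xi|\le\delta$, for a small $\delta<X_2^0/2$. The symbol is smooth up to $h=0$. Its leading term $p_0$ vanishes at $(X^0,0)$, and the chain rule gives
$$\{\operatorname{Re}p_0,\operatorname{Im}p_0\}(X^0,0)=\mathcal J\,\{w^{3/4}X_1,w^{1/2}X_2\}=-\tfrac12\,\mathcal J\,X_2^0\,\partial_1\Omega(\zeta_0)<0.$$

Apply the theorem to the right quantization of $p$. Replace $f_h$ by $\chi_1(X)\chi_2(hD)f_h$, with $\chi_1$ supported in $|X-X^0|<\delta$. Then, uniformly in $\Xi$,
$$\int e^{-iX\cdot\Xi/h}\,p(X,\Xi;h)\,f_h(X)\,dX=O(h^\infty).\tag{11}$$
Indeed, Plancherel's theorem gives this bound in $L^2_\Xi$. The $\Xi$-gradient is $O(h^{-1})$, so the bound also holds pointwise.

For every $\gamma>0$ and $N$, uniformly for $b$ in a bounded subset of $C^\infty(\mathbb R^2)$, we also have
$$\Big|\int e^{-iX\cdot\Xi/h}\,b(X)f_h(X)\,dX\Big|\le C\,(h/|\Xi|)^N,\qquad|\Xi|\ge\gamma.\tag{12}$$
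The integral is a convolution, evaluated at $\Xi/h$, of the Schwartz function $\widehat{b\chi_1}$ with an $L^2$-bounded function supported in $h^{-1}\operatorname{supp}\chi_2$. This proves (12) for large $|\Xi|$. For the remaining bounded range, shrink $\chi_2$ at a cost of $O(h^\infty)$.

### Step 5. The reflectivity

Put $\lambda=h^{-4}$ and
$$r_h(x)=e^{i\lambda x\cdot\zeta_0}f_h(x_1/h^3,\ x_2/h^2),\qquad r=\sum_{k\ge k_1}r_{2^{-k}},$$
with $k_1$ large. The summands have disjoint supports, which shrink to $0$. We have $\|r_h\|_{L^2}\sim h^{5/2}$. Since $\|\nabla f_h\|_{L^2}=O(h^{-1})$, we also have $\|\partial_2r_h\|_{L^2}\gtrsim h^{-3/2}$. So $r\in L^2\setminus H^1$, and $r$ is smooth away from $0$.

Write $\zeta=\lambda(\zeta_0+(\Xi_1,h\Xi_2))$. If $|\zeta-\lambda\zeta_0|\ge\gamma(|\zeta|+\lambda)$, then $|\Xi|\ge\gamma$ and $|\Xi|/h\ge\gamma(|\zeta|+\lambda)^{1/4}$. By (12), uniformly for $b(x)$ in a bounded subset of $C^\infty$,
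$$|\widehat{b\,r_h}(\zeta)|\le C(|\zeta|+\lambda)^{-N}\qquad\text{if }|\zeta-\lambda\zeta_0|\ge\gamma(|\zeta|+\lambda).\tag{13}$$
Summing with $b=1$ shows that $\hat r$ decays rapidly outside every conic neighbourhood of $\zeta_0$. Hence $\operatorname{WF}(r)$ is the single positive ray through $(0,\zeta_0)$.

### Step 6. The data are smooth

Define
$$\mathcal Tr(\xi)=\int e^{-ix\cdot\xi}\,\hat g(x,|\xi|)\,r(x)\,dx.$$
We show that for every $N$,
$$|\mathcal Tr_h(\xi)|\le C_Nh^N|\xi|^{-N}\qquad(\xi_2<0,\ |\xi|\ge1).\tag{14}$$

First let $|\xi|\ge C_0\lambda$, with $C_0$ large. Insert (9). On the support of $a$ we have $\big|\xi-|\xi|\nu(\vartheta)\big|\ge|\xi|/2$. So (13) applies for each $\vartheta$ and gives (14).

Next let $|\xi|\le C_0\lambda$. Put $w=|\xi|/\lambda$, and define $\Xi$ by $\xi-|\xi|\nu_0=\lambda(\zeta_0+(\Xi_1,h\Xi_2))$. By (10),
$$\mathcal Tr_h(\xi)=h^5|\xi|^{-1/4}e^{i|\xi|t_0}\int e^{-iX\cdot\Xi/h}\,\Pi\big(w^{3/4}X_1,\ w^{1/2}X_2,\ |\xi|^{-1/4}\big)f_h(X)\,dX.$$
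For $|\Xi|\le\delta$, the integral is exactly the one in (11). For $|\Xi|\ge\delta$, estimate (12) applies, because $w\le C_0$. In both cases the result is $O(h^\infty)$. Since $|\xi|\le C_0h^{-4}$, this proves (14).

Summing (14) shows that $\mathcal Tr$ decays rapidly in the half-plane $\xi_2<0$.

As in the proof of Lemma 5, the characteristic singularities of $E(2r\partial_t^2g)$ lie on two kinds of bicharacteristics. Those of the first kind continue the source rays downward from $\operatorname{supp}r$, and they never reach the surface. The others issue from $(0,t_0;\omega\theta_0,-\omega)$ with $\omega>0$. It remains to exclude these.

The function $(1-\chi_0)g$ is smooth near $\operatorname{supp}r$, so it contributes no characteristic singularities. At times just after $\operatorname{supp}\chi_0$, finite propagation speed shows that $E(2r\partial_t^2(\chi_0g))$ is a free wave. By Duhamel's formula, the $e^{-it|\xi|}$ component of its spatial Fourier transform is
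$$-i|\xi|\,\mathcal Tr(\xi)\,e^{-it|\xi|}.$$
This decays rapidly near the direction $\theta_0$. The other component carries only singularities with $\omega<0$. So the remaining bicharacteristics are absent from the wave front set at these times, and therefore at all later times.

Thus $Fr\in C^\infty(M)$. Since $F$ commutes with complex conjugation, $F(r+\bar r)$ is also smooth. The wave front sets of $r$ and $\bar r$ are opposite rays, so $r+\bar r\notin H^1$, and it has the wave front set required in Theorem 3. ∎

**An example for Theorem 1.** The same lens satisfies Corollary 2(b) for any fixed $\beta<\pi/4$, provided that $\varepsilon$ is small and $D$ is a compact set near $x_0$ that misses $Z$. Indeed, arrivals there are almost vertical, and the lens deflects the relevant rising rays by $O(\varepsilon)$. Since $Z$ is closed and has dimension zero, $D$ can contain arcs of both fold caustics and of the cut locus below $x_0$. No such set is allowed in [1].

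## References

1. T. J. P. M. Op 't Root, C. C. Stolk, M. V. de Hoop, *Linearized inverse scattering based on seismic reverse time migration*, arXiv:1012.4278; J. Math. Pures Appl. 98 (2012).
2. G. Beylkin, *Imaging of discontinuities in the inverse scattering problem by inversion of a causal generalized Radon transform*, J. Math. Phys. 26 (1985).
3. Rakesh, *A linearised inverse problem for the wave equation*, Comm. PDE 13 (1988).
4. C. J. Nolan, W. W. Symes, *Global solution of a linearized inverse problem for the wave equation*, Comm. PDE 22 (1997).
5. C. J. Nolan, *Scattering in the presence of fold caustics*, SIAM J. Appl. Math. 61 (2000).
6. R. Felea, *Composition of Fourier integral operators with fold and blowdown singularities*, Comm. PDE 30 (2005).
7. R. Felea, A. Greenleaf, *Fourier integral operators with open umbrellas and seismic inversion for cusp caustics*, arXiv:1001.4848.
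8. R. Felea, *Displacement of artefacts in inverse scattering*, Inverse Problems 23 (2007).
9. L. Busch, *Analytic Fourier integral operators and a problem from seismic inversion*, arXiv:2505.08472.
10. S. Geoltrain, J. Brac, *Can we image complex structures with first-arrival traveltime?*, Geophysics 58 (1993).
11. P. Stefanov, G. Uhlmann, *Is a curved flight path in SAR better than a straight one?*, SIAM J. Appl. Math. 73 (2013).
12. F. Monard, P. Stefanov, G. Uhlmann, *The geodesic ray transform on Riemannian surfaces with conjugate points*, arXiv:1402.5559.
13. J. Itoh, M. Tanaka, *The dimension of a cut locus on a smooth Riemannian manifold*, Tohoku Math. J. 50 (1998). See also C. Mantegazza, A. C. Mennucci, *Hamilton–Jacobi equations and distance functions on Riemannian manifolds*, Appl. Math. Optim. 47 (2003).
14. J. J. Duistermaat, *Fourier Integral Operators*, Birkhäuser, 1996.
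15. M. Zworski, *Semiclassical Analysis*, AMS, 2012, Chapter 12. See also N. Dencker, J. Sjöstrand, M. Zworski, *Pseudospectra of semi-classical (pseudo)differential operators*, arXiv:math/0301242, §3.
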